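\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\cat}{{}^\frown}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }
\DeclareMathOperator{\tp}{ga-tp}
\DeclareMathOperator{\gS}{ga-S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
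\DeclareMathOperator{\LS}{LS}

\title[Saturation in tame abstract elementary classes]{Saturation in tame abstract elementary classes with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract elementary classes; Saturated models; Saturation spectrum; Stability; Tameness; Symmetry; Towers; Limit models}

\begin{document}

\begin{abstract}
A complete first-order theory has a saturated model of a large cardinality $\lambda$ exactly when it is stable in $\lambda$ or $\lambda=\lambda^{<\lambda}$. We prove in ZFC that this theorem of Harnik and Shelah holds in every tame abstract elementary class with a monster model. Vasey had obtained it under the singular cardinal hypothesis.

The main step is to show that if such a class is stable, then for all large $\lambda$ the union of a long chain of $\lambda$-saturated models is $\lambda$-saturated. This removes the cardinal arithmetic from a theorem of Boney and Vasey, and is new even under the generalized continuum hypothesis.

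The proofs adapt the method of VanDieren and Vasey for deriving and transferring symmetry. Neither superstability nor continuity of non-splitting is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In which cardinals does a class of structures have a saturated model? For elementary classes the answer is one of the basic results of stability theory.

\begin{fact}[\cite{harnik} and Theorem VIII.4.7 in \cite{shelahfo}]\label{fo}
Let $T$ be a complete first-order theory with infinite models and let $\lambda\ge 2^{|T|}$. Then $T$ has a saturated model of size $\lambda$ if and only if $T$ is stable in $\lambda$ or $\lambda=\lambda^{<\lambda}$.
\end{fact}

This is known as the \emph{saturation spectrum theorem}. It extends to homogeneous model theory \cite{sh54,grle}, where types are still determined by their finite restrictions. The natural next setting is that of abstract elementary classes (AECs) which have a monster model and are \emph{tame} in the sense of Grossberg and VanDieren \cite{gv}. There a type is determined by its restrictions of some fixed infinite size $\kappa$. A set of size $\theta$ has $\theta^\kappa$ subsets of that size, so the first-order counting arguments acquire hypotheses on cardinal arithmetic. For superstable classes these hypotheses were eliminated in \cite{bv,vv}. For strictly stable classes they have remained. In this paper we eliminate them in all sufficiently large cardinals.

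We write $h(\theta):=\beth_{(2^\theta)^+}$ and $H_1:=h(\LS(\K))$.

\subsection{The saturation spectrum}
Vasey \cite[Sections 4 and 5]{vasey} proved the analog of Fact \ref{fo} for tame AECs and large $\lambda$, assuming the singular cardinal hypothesis (SCH). His arguments for a stable class require stability in unboundedly many cardinals below $\lambda$, and SCH is used to reduce to that case. He proposed the removal of SCH from this theory as a test problem, phrasing his question in terms of the stability spectrum. We solve the problem for the saturation spectrum:

\textbf{Theorem \ref{main}.}
\textit{Let $\K$ be an $\LS(\K)$-tame AEC with a monster model and let $\lambda\ge\beth_{H_1}$. Then $\K$ has a saturated model of size $\lambda$ if and only if $\K$ is stable in $\lambda$ or $\lambda=\lambda^{<\lambda}$.}

The proof compares saturation in $\lambda$ with stability in $\lambda$ directly. It neither uses nor gives a description of the stability cardinals. The implication from left to right already holds for all $\lambda\ge H_1$.

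\subsection{Chains of saturated models}
Harnik obtained saturated models in singular cardinals by showing that, in a stable theory, long chains of $\lambda$-saturated models have $\lambda$-saturated unions. The closest earlier result for AECs is due to Boney and Vasey:

\begin{fact}[\cite{bv}]\label{bvfact}
Let $\K$ be a stable $\LS(\K)$-tame AEC with amalgamation. There are $\chi_0\le\lambda_0<H_1$ with the following property. If $\lambda\ge\lambda_0$ and $\theta^{<\chi_0}<\lambda$ for all $\theta<\lambda$, then every increasing chain of $\lambda$-saturated models whose length has cofinality at least $\chi_0$ has a $\lambda$-saturated union.
\end{fact}

They show that the arithmetic can be traded for stability in unboundedly many cardinals below $\lambda$, and they leave open whether it can be dropped (see the introduction of \cite{bv}). A typical open case is $\lambda=\theta^+$, where $\cf(\theta)=\aleph_0$ and $\K$ is unstable in $\theta$. This case arises under the generalized continuum hypothesis too. A later version by Leung \cite[Section 6]{leung} assumes continuity of non-splitting and stability in an interval of cardinals. We need none of these assumptions:

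\textbf{Theorem \ref{chains}.}
\textit{Let $\K$ be a stable $\LS(\K)$-tame AEC with a monster model, and let $\mu$ be its first stability cardinal. There is $\chi<H_1$ such that the following holds for every $\lambda>h(\chi)$. Let $M$ be the union of an increasing chain $\seq{M_i:i<\delta}$ of $\lambda$-saturated models. If $\cf(\delta)>\mu$, or if $M$ is $\chi^+$-saturated, then $M$ is $\lambda$-saturated.}

Thus, whatever the length of the chain, a failure of $\lambda$-saturation in the union is already visible at a fixed cardinal below $H_1$. Our threshold is higher than that of Fact \ref{bvfact}, and we do not improve on that fact for $\lambda\le h(\chi)$.

As a consequence, in every stability cardinal above $h(\chi)$ the limit models whose length has cofinality greater than $\mu$ are saturated, and hence isomorphic (Corollary \ref{limits}). The uniqueness theorems for long limit models in \cite{bvd,bma} are local and also fix a base, but they assume forms of continuity and symmetry for an independence relation.

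\subsection{Symmetry and transfer}
Our method comes from the work of VanDieren and Vasey on symmetry in superstable classes. They prove symmetry in a given cardinal by enlarging a counterexample until it reaches a cardinal where the class is known to behave well. In \cite[Lemma 5.7]{vv} the counterexample is copied repeatedly to produce the order property. In \cite[Theorem 1.1]{vv} it is a tower, which is extended to a tower of larger models. Both constructions rely on superstability in every intermediate cardinal to extend non-splitting types. In a strictly stable class we proceed in three steps.

\begin{itemize}
\item The order property construction needs extension only up to a fixed cardinal $\chi$, and this much is available for a type over a saturated model. It yields a form of symmetry: a set of size $\LS(\K)$ depends on fewer than $\chi$ terms of a Morley sequence (Lemma \ref{convergence}).
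\item We then reverse the order of \cite{vv} and derive extension from symmetry. Symmetry allows independence to be witnessed by automorphisms, and these witnesses survive the passage to an Ehrenfeucht--Mostowski model (Theorem \ref{extension}).
\item With full extension, a tower of models of size $\theta$ can be spread into a tree of copies in a much larger stability cardinal. Counting types there shows that a set of size $\theta\ge\chi$ depends on at most $\theta$ terms of a Morley sequence, rather than $\theta^{\LS(\K)}$ (Theorem \ref{transfer}).
\end{itemize}

The last bound is what Harnik's argument requires. For the converse direction of Theorem \ref{main}, we show that a type is determined by its restriction to any submodel containing a long Morley sequence for it, even if that submodel has no saturation (Lemma \ref{stationary}).

\subsection{Notes}
We expect familiarity with AECs at the level of \cite{baldwin}. The results that we quote are stated in Section \ref{background}. Several ingredients are not ours. Deriving symmetry from failure of the order property goes back to Shelah; see also \cite[Theorem 5.14]{bgkv}. Lemma \ref{convergence} is a variant of the convergence theorems for averages in \cite[Chapter V.A]{shelahaec} and \cite{bv}. The counting in Theorem \ref{transfer} is modeled on Shelah's proof that long forking chains give instability \cite[Chapter III]{shelahfo}. The unstable case of Theorem \ref{main} was treated in ZFC by Vasey \cite[Section 5]{vasey}; we include a proof for completeness.

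\section{Background}\label{background}

An AEC \emph{has a monster model} if it has amalgamation, joint embedding, and arbitrarily large models. It is \emph{$\kappa$-tame} if distinct Galois types over a model $M$ have distinct restrictions to some $M_0\le M$ of size at most $\kappa$. The following is assumed in the whole paper.

\begin{hypothesis}
$\K$ is an AEC with a monster model, $\kappa:=\LS(\K)$, and $\K$ is $\kappa$-tame.
\end{hypothesis}

As usual, $\kappa$ is infinite and bounds the size of the vocabulary $\tau$. We discard the models of size less than $\kappa$. A class that is tame only for a larger cardinal $\kappa'$ is covered by passing to $\K_{\ge\kappa'}$.

We work in a class-sized monster model $\C$. A \emph{set} is a subset of $\C$, and a \emph{model} is a set-sized strong substructure of $\C$. By coherence, inclusion between models is the same as $\le$. Every $\K$-embedding of a model into $\C$ extends to an automorphism of $\C$. A set is \emph{small} if it has size at most $\kappa$.

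For any set $A$, the type $\tp(\bar b/A)$ is the orbit of $\bar b$ under the group $\Aut_A(\C)$ of automorphisms fixing $A$ pointwise, and $\gS(A)$ is the set of types of elements over $A$. The class is \emph{stable in $\lambda$} if $|\gS(M)|\le\lambda$ for all $M\in\K_\lambda$, and \emph{stable} if this holds for some $\lambda\ge\kappa$. For $\lambda>\kappa$, a model $M$ is \emph{$\lambda$-saturated} if it realizes all types over its submodels (equivalently, subsets) of size less than $\lambda$. It is \emph{saturated} if it is $\|M\|$-saturated.

A model $M'\ge M$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $M'$ over $M$. For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-limit model} is the union of an increasing continuous chain $\seq{M_i:i<\delta}$ in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$.

\begin{fact}[See Section II.1 of \cite{shelahaec}]\label{basic}\
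\begin{enumerate}
\item\label{count} If $\theta\ge\kappa$ and $|A|\le\theta$, there are at most $2^\theta$ types over $A$ of sequences of length at most $\theta$.
\item\label{homog} Let $M$ be $\lambda$-saturated, let $N\le M$ have size less than $\lambda$, and let $|X|\le\lambda$. Then $f[X]\subseteq M$ for some $f\in\Aut_N(\C)$. Saturated models of the same size are isomorphic.
\item\label{univ} If $\K$ is stable in $\lambda$, then every $M\in\K_\lambda$ has a universal extension in $\K_\lambda$. Hence if also $\lambda^\theta=\lambda$, there are at most $\lambda$ types over $M$ of sequences of length $\theta$.
\end{enumerate}
\end{fact}

The next two notions are from \cite{sh394}.

\begin{definition}\
\begin{enumerate}
\item Let $N\le M$ with $\|N\|=\mu$. A type $p\in\gS(M)$ \emph{does not $\mu$-split over $N$} if $f(p\rest N_1)=p\rest N_2$ whenever $f:N_1\cong_N N_2$ and $N_1,N_2$ are models of size $\mu$ between $N$ and $M$.
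\item $\K$ has the \emph{$\kappa$-order property of length $\nu$} if there are sequences $\bar d_i$ of length $\kappa$, for $i<\nu$, such that $\tp(\bar d_i\bar d_j/\emptyset)\neq\tp(\bar d_{j'}\bar d_{i'}/\emptyset)$ whenever $i<j<\nu$ and $i'<j'<\nu$.
\end{enumerate}
\end{definition}

\begin{fact}\label{stable}
Assume that $\K$ is stable, and let $\mu$ be its first stability cardinal.
\begin{enumerate}
\item \cite[Theorem 4.13]{infstab} $\mu<H_1$.
\item\label{spectrum} \cite[Corollary 6.4]{gv}, \cite[Theorem 12.10]{baldwin} $\K$ is stable in every infinite $\lambda$ with $\lambda^\mu=\lambda$.
\item\label{local} \cite[Claim 3.3]{sh394} If $\|M\|\ge\mu$ and $p\in\gS(M)$, then $p$ does not $\mu$-split over some $N\le M$ of size $\mu$.
\item\label{nop} For some $\nu<H_1$, $\K$ does not have the $\kappa$-order property of length $\nu$.
\end{enumerate}
\end{fact}

Item (\ref{nop}) follows from stability in $2^\mu$ by \cite[Claims 4.5.3 and 4.8.2]{sh394}; see \cite[Facts 5.4 and 5.5]{vv}.

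In Section \ref{extension-sec} we use Morley's method in the following form.

\begin{fact}[\cite{morley}, see Appendix A of \cite{baldwin}]\label{morley-fact}
Let $R^*$ be a structure in a vocabulary of size at most $\theta$, where $\theta$ is infinite, and let $\seq{b_i:i<h(\theta)}$ be distinct elements of $R^*$. For every infinite ordinal $\gamma$ there is a structure $S^*$, generated by elements $\seq{y_t:t<\gamma}$, such that each finite increasing tuple of the $y_t$ has the same quantifier-free type as some increasing tuple of the $b_i$.
\end{fact}

We also need the Skolem functions from the proof of Shelah's presentation theorem, chosen to respect a given chain.

\begin{lemma}\label{skolem}
Let $\seq{R_i:i\le\alpha}$ be an increasing chain of models. There is a family $F$ of at most $\kappa$ finitary functions on $R_\alpha$ such that every $R_i$ is closed under $F$, and every nonempty subset of $R_\alpha$ closed under $F$ is a model.
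\end{lemma}
\begin{proof}
For nonempty finite $u\subseteq R_\alpha$, let $i(u)$ be least with $u\subseteq R_{i(u)}$. By induction on $|u|$, choose a small model $R^u\le R_{i(u)}$ containing $u$ and all $R^v$ with $\emptyset\ne v\subsetneq u$. For $n\ge1$ and $\xi<\kappa$, let $F_{n,\xi}(x_1,\dots,x_n)$ be the $\xi$th element in a fixed enumeration of $R^{\{x_1,\dots,x_n\}}$. Each $R_i$ is closed under these functions. A nonempty closed set $Z$ is the directed union of the models $R^u$ with $u\subseteq Z$, so it is a model.
\end{proof}

\section{Convergence from no order property}

From here until Theorem \ref{sat-to-stab} inclusive, we assume:

\begin{hypothesis}\label{stable-hyp}
$\K$ is stable and $\mu$ is its first stability cardinal. We fix $\nu\in[\mu,H_1)$ such that $\K$ does not have the $\kappa$-order property of length $\nu$, and we set $\chi:=(2^\nu)^+$.
\end{hypothesis}

Thus $\chi$ is regular, $\mu+2^\kappa<\chi<H_1$, and $\chi^\kappa=\chi^\mu=\chi$.

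We do not yet know that a non-splitting type extends to larger models. We therefore record only what its extensions ought to say about small sets.

\begin{definition}
A \emph{scheme} $\bp$ assigns to every small set $A$ a type $\bp|A\in\gS(A)$, in such a way that:
\begin{enumerate}
\item $(\bp|B)\rest A=\bp|A$ whenever $A\subseteq B$.
\item There is a model $N$ of size at most $\chi$ such that $f(\bp|A)=\bp|f[A]$ for all small $A$ and all $f\in\Aut_N(\C)$.
\end{enumerate}
Any such $N$ is called a \emph{base} of $\bp$. An element is \emph{$\bp$-generic over} a set $X$ if it realizes $\bp|A$ for all small $A\subseteq X$. The scheme is \emph{$\lambda$-extendible} if there is a $\bp$-generic element over every set of size less than $\lambda$. It is \emph{extendible} if this holds for all $\lambda$.
\end{definition}

We write ``generic'' when the scheme is clear.

\begin{remark}\label{generic}
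Genericity over $X$ passes to subsets of $X$. If $f\in\Aut(\C)$ fixes a base pointwise, then $b$ is generic over $X$ if and only if $f(b)$ is generic over $f[X]$. By tameness, two elements generic over the same \emph{model} have the same type over it.
\end{remark}

We say that $\bp$ \emph{extends} $p\in\gS(M)$ if $\bp|A=p\rest A$ for all small $A\subseteq M$. In that case the realizations of $p$ are generic over $M$.

\begin{lemma}\label{scheme}
Let $M$ be $\mu^+$-saturated and let $p\in\gS(M)$.
\begin{enumerate}
\item\label{scheme-1} Some scheme $\bp$ extends $p$ and has a base $N\le M$ of size $\mu$.
\item\label{scheme-2} If $\lambda>\chi$ and some $\lambda$-saturated $M'\le M$ contains a base of $\bp$, then $\bp$ is $\lambda$-extendible.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact \ref{stable}.(\ref{local}), fix $N\le M$ of size $\mu$ over which $p$ does not $\mu$-split. We first check that if $B\subseteq M$ is small, $g\in\Aut_N(\C)$, and $g[B]\subseteq M$, then
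\begin{equation}\label{invariance}
g(p\rest B)=p\rest g[B].
\end{equation}
Choose $N_1\le M$ of size $\mu$ containing $N\cup B\cup g[B]$. By Fact \ref{basic}.(\ref{homog}) there is $k\in\Aut_{N_1}(\C)$ with $kg[N_1]\subseteq M$. Non-splitting gives $kg(p\rest N_1)=p\rest kg[N_1]$. Since $k$ fixes $g[B]$ pointwise, restricting to $g[B]$ gives (\ref{invariance}).

For small $A$, choose $f\in\Aut_N(\C)$ with $f[A]\subseteq M$ and set $\bp|A:=f^{-1}(p\rest f[A])$. By (\ref{invariance}), this does not depend on $f$. It follows that $\bp$ is a scheme with base $N$ which extends $p$.

For (\ref{scheme-2}), let $P\le M'$ be a base, let $|X|<\lambda$, and let $c$ realize $p$. Choose $f\in\Aut_P(\C)$ with $f[X]\subseteq M'$. Then $f^{-1}(c)$ is generic over $X$.
\end{proof}

Our towers are simpler than those of \cite{vv}: all their elements come from one scheme, and their models need not be limit.

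\begin{definition}
A \emph{tower} for $\bp$ is a sequence $\seq{P_i,b_i:i<\alpha}$ such that:
\begin{enumerate}
\item $\seq{P_i:i<\alpha}$ is an increasing chain of models, not necessarily continuous, and $P_0$ contains a base of $\bp$.
\item $b_i\in P_j$ whenever $i<j<\alpha$.
\item $b_i$ is generic over $P_i$ for all $i<\alpha$.
\end{enumerate}
We then call $\seq{b_i:i<\alpha}$ a \emph{Morley sequence} for $\bp$. Its terms are always counted by their indices.
\end{definition}

\begin{remark}\label{towers}
A subsequence of a Morley sequence is a Morley sequence. Let $\theta\ge\chi$. In a tower of length at most $\theta^+$, the L\"owenheim--Skolem axiom lets us shrink the models, by induction, to size at most $\theta$. If $\bp$ is $\theta^+$-extendible and $M$ is a $\theta^+$-saturated model containing a base, then $M$ contains a Morley sequence of length $\theta^+$: at each stage, choose $P_i\le M$ of size $\theta$ and realize in $M$ the type of a generic element over $P_i$.
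\end{remark}

The next lemma moves a tower one element at a time.

\begin{lemma}\label{move}
Let $\seq{P_i,b_i:i<\alpha}$ be a tower for $\bp$ and let $N\le P_0$ be a base.
\begin{enumerate}
\item\label{move-1} If $g\in\Aut_N(\C)$ and $c$ is generic over $g[P_i]$, then some $g'\in\Aut_N(\C)$ agrees with $g$ on $P_i$ and sends $b_i$ to $c$.
\item\label{move-2} Let $\delta\le\alpha$ be a limit ordinal. If $g_i\in\Aut_N(\C)$ and $g_j\rest P_i=g_i\rest P_i$ for all $i<j<\delta$, then some $g\in\Aut_N(\C)$ agrees with $g_i$ on $P_i$ for all $i<\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{move-1}), both $g(b_i)$ and $c$ are generic over the model $g[P_i]$. Hence an automorphism over $g[P_i]$ sends the first to the second; compose it with $g$. For (\ref{move-2}), the union of the maps $g_i\rest P_i$ is a $\K$-embedding of the model $\bigcup_{i<\delta}P_i$, so it extends to an automorphism.
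\end{proof}

We can now prove the form of symmetry that we need. The construction follows \cite[Lemma 5.7]{vv}.

\begin{lemma}[Convergence]\label{convergence}
Let $\bp$ be $\chi^+$-extendible and let $\seq{b_i:i<\alpha}$ be a Morley sequence for $\bp$.
\begin{enumerate}
\item\label{conv-1} If $A$ is small, fewer than $\chi$ terms fail to be generic over $A$.
\item\label{conv-2} If $\theta\ge\chi$ and $|X|\le\theta$, at most $\theta^\kappa$ terms fail to be generic over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ has at most $\theta^\kappa$ small subsets, so (\ref{conv-2}) follows from (\ref{conv-1}). Suppose that (\ref{conv-1}) fails for $A$, which is then nonempty. There are at most $2^\kappa<\chi$ types over $A$, and $\chi$ is regular. So we may assume that $\alpha=\chi$ and that all the $b_i$ realize one type $q\ne\bp|A$ over $A$. Fix a tower $\seq{P_i,b_i:i<\chi}$ with $\|P_i\|\le\chi$, and a base $N\le P_0$.

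Let $\bar a$ enumerate $A$ in length $\kappa$, possibly with repetitions. Let $r_0:=\tp(b\bar a/\emptyset)$, where $b$ realizes $\bp|A$, and let $r_1:=\tp(b_0\bar a/\emptyset)$. Since $q\neq\bp|A$, we have $r_0\ne r_1$. For $i<\chi$ we choose $g_i\in\Aut_N(\C)$ and elements $c_i$ such that:
\begin{enumerate}
\item[(a)] $g_j\rest P_i=g_i\rest P_i$ for $i<j$.
\item[(b)] $c_j$ is generic over $g_j[P_j]\cup\bigcup_{i\le j}g_i[A]$.
\item[(c)] $g_{j+1}(b_j)=c_j$.
\end{enumerate}

\step{Why this can be done.}
Let $g_0$ be the identity. Given $g_j$, the set in (b) has size at most $\chi$, so $c_j$ exists. Lemma \ref{move}.(\ref{move-1}) then gives $g_{j+1}$. At limit stages use Lemma \ref{move}.(\ref{move-2}).

\step{Why this suffices.}
Let $i<j<\chi$. Since $b_i\in P_{i+1}$, (a) and (c) give $g_j(b_i)=c_i$. Hence $\tp(c_i\,g_j(\bar a)/\emptyset)=r_1$. On the other hand, $c_j$ realizes $\bp|g_i[A]=g_i(\bp|A)$ by (b), so $\tp(c_j\,g_i(\bar a)/\emptyset)=r_0$. The sequences $\bar d_i:=c_i\,g_i(\bar a)$ therefore witness the $\kappa$-order property of length $\chi$. This contradicts Hypothesis \ref{stable-hyp}.
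\end{proof}

\begin{corollary}\label{newbase}
Let $\bp$ be $\chi^+$-extendible. If a model $P$ of size at most $\chi$ contains a Morley sequence for $\bp$ of length $\chi$, then $P$ is a base of $\bp$.
\end{corollary}
\begin{proof}
Let $f\in\Aut_P(\C)$ and let $A$ be small. Some term $b$ of the sequence is generic over $A\cup f[A]$. As $f(b)=b$, we get $f(\bp|A)=\tp(b/f[A])=\bp|f[A]$.
\end{proof}

\section{Extension from convergence}\label{extension-sec}

In \cite[Proposition 5.1]{vv}, types are extended along a chain, with superstability taking care of the limit stages. We instead stretch a long tower by Morley's method. Genericity is a property of infinite sets, so there is no immediate reason for this to preserve it. The solution is supplied by Lemma \ref{convergence}: if all the terms of a Morley sequence of length $\chi$ have the same type over a set, then they are generic over it. We keep one such sequence fixed during the stretching.

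\begin{theorem}\label{extension}
Every $h(\chi)^+$-extendible scheme is extendible.
\end{theorem}
\begin{proof}
Let $H:=h(\chi)$ and let $\bp$ be $H^+$-extendible. Fix a tower $\seq{P_i,b_i:i<H+\chi}$ for $\bp$, where $H+\chi$ is the ordinal sum, and fix a base $N\le P_0$.

Suppose first that $b_i=b_j$ for some $i<j$. Then $b_i$ is the only realization of $\bp|\{b_i\}$. So it realizes $\bp|(A\cup\{b_i\})$ for every small $A$, and it is generic over every set. We may thus assume that the $b_i$ are distinct. By Lemma \ref{convergence}.(\ref{conv-2}), it is enough to find a Morley sequence of any given infinite length $\gamma$.

For $\xi<\chi$ put $d_\xi:=b_{H+\xi}$. If $i<H$, then $b_i$ and $d_\xi$ are both generic over $P_i$. So there is $g_{i,\xi}\in\Aut_{P_i}(\C)$ with $g_{i,\xi}(b_i)=d_\xi$. Let $R$ be a model which contains the whole tower and is closed under all the $g_{i,\xi}$ and their inverses. Expand $R$ to a structure $R^*$ by adding:
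\begin{itemize}
\item The functions $F$ of Lemma \ref{skolem}, for the chain $\seq{P_i:i<H}$ followed by $R$.
\item Constants for the elements of $N$ and for the $d_\xi$.
\item The relation $E:=\{(b_i,z):i<H,\ z\in P_i\}$.
\item For each $\xi<\chi$, binary functions $G_\xi$ and $G'_\xi$ with $G_\xi(b_i,z)=g_{i,\xi}(z)$ and $G'_\xi(b_i,z)=g_{i,\xi}^{-1}(z)$ for $i<H$. Their other values are arbitrary.
\end{itemize}
The vocabulary has size $\chi$. Apply Fact \ref{morley-fact} to $\seq{b_i:i<H}$ to get $S^*$ and $\seq{y_t:t<\gamma}$. Let $S$ be the $\tau$-reduct of $S^*$. For finite $v\subseteq\gamma$, let $S_v$ be the substructure of $S^*$ generated by $\{y_t:t\in v\}$. It has an embedding $e_v$ into $R^*$ which takes these generators, in order, to terms $b_i$ with $i<H$.

\step{The structure $S$ is in $\K$.}
If $Z\subseteq S_v$ is nonempty and closed under $F$, then $e_v[Z]$ and $e_v[S_v]$ are both models. Hence $Z\le S_v$ as $\tau$-structures. In particular, the $S_v$ form a directed system in $\K$. So $S\in\K$ and $S_v\le S$ for all $v$. Any nonempty $Z\subseteq S$ closed under $F$ is the directed union of the nonempty sets $Z\cap S_v$, so $Z\le S$.

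The map $e_\emptyset$ is a $\K$-embedding of $S_\emptyset$ into $\C$, and it extends to $S$. We may therefore assume that $S\le\C$ and that the constants name the same elements in $S^*$ as in $R^*$.

\step{The $y_t$ form a Morley sequence.}
Let $Q_t:=\{z\in S:E(y_t,z)\}$. For $t<\gamma$ and $\xi<\chi$ we have:
\begin{enumerate}
\item[(a)] $Q_t$ is closed under $F$, contains $N$, and contains $Q_s\cup\{y_s\}$ for all $s<t$.
\item[(b)] $G_\xi(y_t,\cdot)$ is a $\tau$-automorphism of $S$ with inverse $G'_\xi(y_t,\cdot)$. It fixes $Q_t$ pointwise and sends $y_t$ to $d_\xi$.
\end{enumerate}
Indeed, these are conjunctions of universal statements about $y_s$ and $y_t$, and they hold in $R^*$ of $b_i$ and $b_j$ whenever $i<j<H$. A counterexample would lie in some $S_v$, and $e_v$ would carry it to $R^*$.

By (a), $\seq{Q_t:t<\gamma}$ is an increasing chain of models containing $N$. By (b), $\tp(y_t/Q_t)=\tp(d_\xi/Q_t)$ for \emph{every} $\xi<\chi$. Let $A\subseteq Q_t$ be small. Since $\seq{d_\xi:\xi<\chi}$ is a Morley sequence, Lemma \ref{convergence}.(\ref{conv-1}) shows that some $d_\xi$ realizes $\bp|A$. Hence so does $y_t$. Thus $y_t$ is generic over $Q_t$, and $\seq{Q_t,y_t:t<\gamma}$ is a tower for $\bp$.
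\end{proof}

\section{Transferring convergence}

We now replace the bound $\theta^\kappa$ of Lemma \ref{convergence} by $\theta$. The class may be unstable in $\theta$, so we cannot count types there. As in the symmetry transfer of \cite{vv}, we carry a counterexample to a larger cardinal.

\begin{theorem}\label{transfer}
Let $\bp$ be extendible, let $\theta\ge\chi$, and let $|X|\le\theta$. In any Morley sequence for $\bp$, at most $\theta$ terms fail to be generic over $X$.
\end{theorem}
\begin{proof}
Suppose not. By Remark \ref{towers} there is a tower $\seq{P_i,b_i:i<\theta^+}$ in which no $b_i$ is generic over $X$. Let $N\le P_0$ be a base. Put $\rho:=\beth_{\theta^+}(\theta)$. This is a strong limit cardinal of cofinality $\theta^+$, so
\[
2^{\theta^+}<\rho=\rho^\theta<\rho^{\theta^+}.
\]
Since $\mu\le\theta$, Fact \ref{stable}.(\ref{spectrum}) shows that $\K$ is stable in $\rho$.

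We choose $g_\eta\in\Aut_N(\C)$ for $\eta\in\fct{\le\theta^+}{\rho}$, and elements $c_\eta$ for $\eta$ of successor length, such that:
\begin{enumerate}
\item[(a)] $g_\eta$ agrees with $g_{\eta\rest i}$ on $P_i$ for all $i$ less than the length of $\eta$.
\item[(b)] If $\eta$ has length $i<\theta^+$, then $\seq{c_{\eta\cat\alpha}:\alpha<\rho}$ is a Morley sequence for $\bp$, and $g_{\eta\cat\alpha}(b_i)=c_{\eta\cat\alpha}$ for all $\alpha<\rho$.
\end{enumerate}

\step{Why this can be done.}
We use induction on the length of $\eta$, starting with the identity. Suppose that $g_\eta$ is given and $\eta$ has length $i<\theta^+$. Since $\bp$ is extendible, there is a tower of length $\rho$ whose first model is $g_\eta[P_i]$. Let $\seq{c_{\eta\cat\alpha}:\alpha<\rho}$ list its elements. Each is generic over $g_\eta[P_i]$, so Lemma \ref{move}.(\ref{move-1}) gives $g_{\eta\cat\alpha}$. At limit lengths, including $\theta^+$, use Lemma \ref{move}.(\ref{move-2}).

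\step{Why this suffices.}
Let $\eta\in\fct{\theta^+}{\rho}$ and $i<\theta^+$. Since $b_i\in P_{i+1}$, we have $g_\eta(b_i)=c_{\eta\rest(i+1)}$. Therefore
\begin{equation}\label{nongeneric}
c_{\eta\rest(i+1)}\text{ is not generic over }g_\eta[X].
\end{equation}
There are at most $\rho^\theta=\rho$ elements $c_\sigma$. Let $D$ be a model of size $\rho$ containing them and $N$. Let $\bar x$ enumerate $X$ in length $\theta$. By Fact \ref{basic}.(\ref{univ}), the sequences $g_\eta(\bar x)$ realize at most $\rho$ types over $D$. So there is $W\subseteq\fct{\theta^+}{\rho}$ with $|W|>\rho$ on which $\tp(g_\eta(\bar x)/D)$ is constant.

Fix $\eta^*\in W$ and let $Y:=g_{\eta^*}[X]$. For $\sigma\in\fct{<\theta^+}{\rho}$, let
\[
Z_\sigma:=\{\alpha<\rho: c_{\sigma\cat\alpha}\text{ is not generic over }Y\}.
\]
By (b) and Lemma \ref{convergence}.(\ref{conv-2}), there is an injection $\pi_\sigma$ from $Z_\sigma$ into the cardinal $\theta^\kappa$. If $\eta\in W$, then an automorphism over $D$ maps $g_\eta[X]$ onto $Y$. It fixes $N$ and all the $c_\sigma$, so (\ref{nongeneric}) gives $\eta(i)\in Z_{\eta\rest i}$ for all $i<\theta^+$. The map
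\[
\eta\mapsto\seq{\pi_{\eta\rest i}(\eta(i)):i<\theta^+}
\]
is injective on $W$, as one sees at the first place where two branches differ. Hence $|W|\le(\theta^\kappa)^{\theta^+}=2^{\theta^+}<\rho$, a contradiction.
\end{proof}

\section{Saturation and chains}

With Theorem \ref{transfer} in hand, Harnik's argument \cite{harnik} goes through.

\begin{theorem}\label{chains}
Let $\lambda>h(\chi)$ and let $M$ be the union of an increasing chain $\seq{M_i:i<\delta}$ of $\lambda$-saturated models. If $\cf(\delta)>\mu$, or if $M$ is $\chi^+$-saturated, then $M$ is $\lambda$-saturated.
\end{theorem}
\begin{proof}
We may assume that $\delta$ is an infinite regular cardinal. In both cases $M$ is $\mu^+$-saturated. Let $X\le M$ have size less than $\lambda$, and put $\theta:=\|X\|+\chi<\lambda$. Every type over $X$ extends to $M$, so it is enough to realize $p\rest X$ in $M$ for each $p\in\gS(M)$. By Lemma \ref{scheme}, let $\bp$ extend $p$ and have a base $N\le M$ of size $\mu$.

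We claim that some $M_i$ contains a base of $\bp$. If $\delta>\mu$, then some $M_i$ contains $N$. Otherwise $M$ is $\chi^+$-saturated. Then $\bp$ is $\chi^+$-extendible by Lemma \ref{scheme}.(\ref{scheme-2}), and $M$ contains a Morley sequence of length $\chi$ by Remark \ref{towers}. Since $\chi$ is regular and $\delta<\chi$, some $M_i$ contains $\chi$ of its terms. Corollary \ref{newbase} now proves the claim.

Fix such an $i$. By Lemma \ref{scheme}.(\ref{scheme-2}), $\bp$ is $\lambda$-extendible, so it is extendible by Theorem \ref{extension}. The model $M_i$ is $\theta^+$-saturated, so it contains a Morley sequence of length $\theta^+$. By Theorem \ref{transfer}, one of its terms $b$ is generic over $X$. A realization of $p$ is also generic over the model $X$. By Remark \ref{generic}, $b$ realizes $p\rest X$.
\end{proof}

\begin{corollary}\label{limits}
Assume that $\K$ is stable in $\lambda>h(\chi)$. Then every $(\lambda,\delta)$-limit model with $\cf(\delta)>\mu$ is saturated. In particular, these models are all isomorphic, and $\K$ has a saturated model of size $\lambda$.
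\end{corollary}
\begin{proof}
Such models exist by Fact \ref{basic}.(\ref{univ}). Let $\seq{M_i:i<\delta}$ witness that $M$ is one of them, and let $h(\chi)\le\theta<\lambda$. Each $M_i$ has a $\theta^+$-saturated extension $M_i'$ of size $\lambda$, for example a $(\lambda,\theta^+)$-limit model. By universality we may take $M_i\le M_i'\le M_{i+1}$. Then $M=\bigcup_{i<\delta}M_i'$ is $\theta^+$-saturated by Theorem \ref{chains}. As $\theta$ was arbitrary, $M$ is saturated.
\end{proof}

The bound $h(\chi)$ was used only to apply Theorem \ref{extension}.

\begin{question}
Does Theorem \ref{chains} hold for all $\lambda\ge H_1$?
\end{question}

\section{Saturation and stability}

It remains to count the types over a saturated model of size $\lambda$. Its submodels of size less than $\lambda$ carry at most $\lambda$ types each. However, we cannot assume that they are contained in submodels of size less than $\lambda$ with any degree of saturation. So the usual uniqueness of non-splitting extensions does not apply, and we use the following substitute.

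\begin{lemma}\label{stationary}
Let $\bp$ and $\bq$ be $\chi^+$-extendible schemes. Let $B$ be a model containing a Morley sequence of length $\chi^+$ for each of them. If $\bp|A=\bq|A$ for all small $A\subseteq B$, then $\bp=\bq$.
\end{lemma}
\begin{proof}
By Corollary \ref{newbase}, $\bp$ has a base $N\le B$. Let $\seq{b_i:i<\chi^+}$ be a Morley sequence for $\bq$ in $B$. By induction on $\xi<\chi$, choose increasing models $P_\xi\le B$ of size at most $\chi$ and strictly increasing indices $i_\xi<\chi^+$ such that:
\begin{enumerate}
\item[(a)] $P_\xi$ contains $N$ and $\{b_{i_\zeta}:\zeta<\xi\}$.
\item[(b)] $b_{i_\xi}$ is $\bq$-generic over $P_\xi$.
\end{enumerate}
By Lemma \ref{convergence}.(\ref{conv-2}), condition (b) excludes at most $\chi^\kappa=\chi$ indices, so the choice can be made.

As $P_\xi\subseteq B$, the element $b_{i_\xi}$ is also $\bp$-generic over $P_\xi$. Hence $\seq{b_{i_\xi}:\xi<\chi}$ is a Morley sequence for $\bp$. Being a subsequence of $\seq{b_i:i<\chi^+}$, it is one for $\bq$ as well. Let $A$ be any small set. By Lemma \ref{convergence}.(\ref{conv-1}), some term realizes both $\bp|A$ and $\bq|A$, so these types are equal.
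\end{proof}

\begin{theorem}\label{sat-to-stab}
If $\lambda\ge\chi$ and $\K$ has a saturated model of size $\lambda$, then $\K$ is stable in $\lambda$.
\end{theorem}
\begin{proof}
If $\lambda\le\chi^+$, then $\lambda^\mu=\lambda$ and Fact \ref{stable}.(\ref{spectrum}) applies. So let $\lambda\ge\chi^{++}$, and let $M$ be saturated of size $\lambda$. Every model of size $\lambda$ embeds into $M$, so it suffices to show that $|\gS(M)|\le\lambda$. Write $M$ as the union of an increasing chain $\seq{B_j:j<\cf(\lambda)}$ of models of size less than $\lambda$. Pick $\gamma\in\{\chi^+,\chi^{++}\}$ different from $\cf(\lambda)$.

Let $p\in\gS(M)$. By Lemma \ref{scheme}, it is extended by a $\lambda$-extendible scheme $\bp$ with a base in $M$. By Remark \ref{towers}, $M$ contains a Morley sequence for $\bp$ of length $\gamma$. Since $\gamma$ and $\cf(\lambda)$ are distinct regular cardinals, there is $j(p)<\cf(\lambda)$ such that $B_{j(p)}$ contains $\gamma$ of its terms.

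Suppose that $j(p)=j(q)=j$ and $p\rest B_j=q\rest B_j$. By Lemma \ref{stationary}, the schemes chosen for $p$ and $q$ are equal. So $p$ and $q$ agree on all small subsets of $M$, and $p=q$ by tameness. Finally, $|\gS(B_j)|\le\lambda$, since each type over $B_j$ is realized in $M$. Therefore $|\gS(M)|\le\cf(\lambda)\cdot\lambda=\lambda$.
\end{proof}

We now drop Hypothesis \ref{stable-hyp}. For the next result, compare \cite[Section 5]{vasey}; the tree in its proof is the usual one from \cite{sh394,gv}.

\begin{proposition}\label{unstable}
Assume that $\K$ is not stable. If $\lambda>\kappa$ and $\K$ has a saturated model $M$ of size $\lambda$, then $\lambda=\lambda^{<\lambda}$.
\end{proposition}
\begin{proof}
Let $\rho:=2^{2^\lambda}$. As $\rho^\lambda=\rho$ and $\K$ is unstable in $\rho$, there is a $\lambda^+$-saturated model $M^*$ of size $\rho$ with $|\gS(M^*)|>\rho$. We claim that some element $c$ satisfies:
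\begin{quote}
$(*)$ For every $N\le M^*$ of size at most $\lambda$, there are sequences $\bar y,\bar z$ of length $\kappa$ in $M^*$ with $\tp(\bar y/N)=\tp(\bar z/N)$ and $\tp(c\bar y/\emptyset)\ne\tp(c\bar z/\emptyset)$.
\end{quote}
Otherwise, for each $c$ there is such an $N$ for which $\tp(\bar y/N)\mapsto\tp(c\bar y/\emptyset)$ is a well-defined function, where $\bar y$ ranges over $\fct{\kappa}{M^*}$. By tameness, $N$ and this function determine $\tp(c/M^*)$. Fact \ref{basic}.(\ref{count}) then gives $|\gS(M^*)|\le\rho^\lambda\cdot(2^\kappa)^{2^\lambda}=\rho$, which is false. Fix $c$ satisfying $(*)$.

\step{The cardinal $\lambda$ is regular.}
Suppose that $\delta:=\cf(\lambda)<\lambda$, and write $M=\bigcup_{j<\delta}B_j$ with $|B_j|<\lambda$. Going back and forth with Fact \ref{basic}.(\ref{homog}), choose increasing models $N_j\le M^*$ of size less than $\lambda$ and increasing $\K$-embeddings $f_j:N_j\to M$, for $j<\delta$. We require that $B_j\subseteq f_j[N_j]$, and that $N_{j+1}$ contains sequences $\bar y_j,\bar z_j$ given by $(*)$ for $N_j$. Then $\bigcup_{j<\delta}N_j$ is isomorphic to $M$, so it is $\lambda$-saturated. It therefore contains an element $b$ with the same type as $c$ over the set of all entries of the $\bar y_j$ and $\bar z_j$. If $b\in N_j$, then
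\[
\tp(c\bar y_j/\emptyset)=\tp(b\bar y_j/\emptyset)=\tp(b\bar z_j/\emptyset)=\tp(c\bar z_j/\emptyset),
\]
a contradiction.

\step{We have $2^\delta\le\lambda$ for all $\delta<\lambda$.}
Otherwise let $\delta<\lambda$ be least with $2^\delta>\lambda$. Choose increasing models $N_i\le M^*$ of size at most $\lambda$, for $i<\delta$, such that $N_{i+1}$ contains sequences $\bar y_i,\bar z_i$ given by $(*)$ for $N_i$. Let $k_i\in\Aut_{N_i}(\C)$ send $\bar z_i$ to $\bar y_i$.

Define automorphisms $g_\eta$ for $\eta\in\fct{\le\delta}{2}$, starting with the identity. If $\eta$ has length $i<\delta$, put $g_{\eta\cat0}:=g_\eta$, $g_{\eta\cat1}:=g_\eta k_i$, and $\bar w_\eta:=g_\eta(\bar y_i)$. At limit lengths, let $g_\eta$ extend all the maps $g_{\eta\rest i}\rest N_i$. For $\eta\in\fct{\delta}{2}$ and $i<\delta$, the type $\tp(g_\eta(c)\,\bar w_{\eta\rest i}/\emptyset)$ is then $\tp(c\bar y_i/\emptyset)$ if $\eta(i)=0$, and $\tp(c\bar z_i/\emptyset)$ if $\eta(i)=1$.

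By minimality of $\delta$, the $\bar w_\eta$ have at most $\lambda$ entries in total. After composing every $g_\eta$ with one automorphism, we may assume that these entries lie in $M$. For $\eta\in\fct{\delta}{2}$, choose $b_\eta\in M$ with the same type as $g_\eta(c)$ over the entries of the $\bar w_{\eta\rest i}$, $i<\delta$. The $b_\eta$ are pairwise distinct, so $2^\delta\le\lambda$, a contradiction.

Together, the two steps give $\lambda^{<\lambda}=\lambda$.
\end{proof}

We arrive at the saturation spectrum theorem.

\begin{theorem}\label{main}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model and let $\lambda\ge\beth_{H_1}$. The following are equivalent:
\begin{enumerate}
\item\label{main-1} $\K$ has a saturated model of size $\lambda$.
\item\label{main-2} $\K$ is stable in $\lambda$, or $\lambda=\lambda^{<\lambda}$.
\end{enumerate}
Moreover, (\ref{main-1}) implies (\ref{main-2}) for every $\lambda\ge H_1$.
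\end{theorem}
\begin{proof}
Let $\lambda\ge H_1$ and assume (\ref{main-1}). If $\K$ is stable, choose $\chi<H_1$ as in Hypothesis \ref{stable-hyp} and apply Theorem \ref{sat-to-stab}. If not, apply Proposition \ref{unstable}.

Now let $\lambda\ge\beth_{H_1}$ and assume (\ref{main-2}). Suppose that $\lambda=\lambda^{<\lambda}$. Then $\lambda$ is regular, and by Fact \ref{basic}.(\ref{count}) a model of size $\lambda$ has at most $\lambda$ types in all over its smaller submodels. Realizing these at each step of a chain of length $\lambda$ produces a saturated model. Suppose instead that $\K$ is stable in $\lambda$, and choose $\chi$ as in Hypothesis \ref{stable-hyp}. Since $(2^\chi)^+<H_1$, we have $h(\chi)<\beth_{H_1}\le\lambda$, so Corollary \ref{limits} applies.
\end{proof}

\begin{question}
Without tameness, does an AEC with a monster model have a saturated model in each of its sufficiently large stability cardinals?
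\end{question}

\end{document}
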